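# A short proof of the Salerno–Silverman integrality theorem for Böttcher coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salerno and Silverman bounded the denominators of the Böttcher coordinate of a superattracting germ, and proved a congruence showing that factorial denominators do occur. We derive both results from one linear equation for a logarithmic derivative, read in the ring of Hurwitz series. The argument also gives a converse to their integrality criterion and extends their congruence to every coefficient and every composite degree.

## 1. Introduction

Let $R$ be a commutative ring without $\mathbb Z$-torsion, for example a domain of characteristic $0$, and let $K=R\otimes\mathbb Q$. Fix $m\ge2$ and a series
$$\varphi=x^m\nu,\qquad \nu=1+b_1x+b_2x^2+\cdots\in R[[x]].$$
The *Böttcher coordinate* of $\varphi$ is the unique $f\in x+x^2K[[x]]$ with $\varphi(f(x))=f(x^m)$. Let $F$ be its compositional inverse, and write
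$$f=x\sum_{k\ge0}a_k\frac{x^k}{k!},\qquad F=xG,\qquad G=\sum_{k\ge0}c_k\frac{x^k}{k!},\qquad a_0=c_0=1.$$
Powers of series are always multiplicative, and $[x^k]h$ is the coefficient of $x^k$ in $h$.

The defining equation is equivalent to $F^m=F\circ\varphi$, that is, to
$$G^m=\nu\cdot(G\circ\varphi).\tag{1}$$
Let $G_k$ be the sum of the terms of $G$ of degree less than $k$. In degree $k\ge1$, equation (1) reads
$$m\,\frac{c_k}{k!}=[x^k]\bigl(\nu\cdot(G_k\circ\varphi)-G_k^m\bigr).\tag{2}$$
This shows that $G$, and hence $f$, exists and is unique.

### The theorems

The main theorem is the following result of Salerno and Silverman [SS, Theorem 3].

**Theorem A.**

(a) *For all $k$, both $m^ka_k$ and $m^kc_k$ lie in $R$.*

(b) *If $k!\,b_k\in mR$ for $1\le k<m$, then $a_k,c_k\in R$ for all $k$.*

We also prove the other two theorems of [SS]. The last sentence of Theorem B is [SS, Theorem 5], and Theorem C is [SS, Theorem 4].

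**Theorem B.** *Let $R=\mathbb Z$ and $\varphi=x^m+mx^{m+1}$, and let $d$ divide both $m$ and $(m-1)!$. Then for all $k\ge1$,*
$$c_k\equiv1,\qquad a_k\equiv(-1)^k(k+1)^{k-1}\pmod d.$$
*In particular, if $m=p^2$ with $p$ prime, then $a_k\equiv-1\pmod p$ whenever $k$ is a power of $p$.*

One may take $d=m$ for every composite $m\neq4$, and $d=2$ for $m=4$.

**Theorem C.** *Let $m=p$ be a prime such that $r^p\equiv r\pmod{pR}$ for all $r\in R$. If $\varphi\in x^p+px^{p+1}R[[x]]$, then $f,F\in R[[x]]$.*

### Previous work

Böttcher coordinates of $p$-adic polynomials were studied by Ingram [I] and by DeMarco, Ghioca, Krieger, Nguyen, Tucker and Ye [D].

The only earlier proof of Theorem A in full generality that I know is the original one. It differentiates (1) $k$ times, describes the result by weighted homogeneous polynomials and a factorial divisibility, and bounds $c_k$ by induction [SS, §5]. It then passes from $F$ to $f$ using Faà di Bruno's formula and a congruence proved by a free cyclic action on pointed set partitions [SS, §3].

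The original proof that $a_{p^n}\equiv-1$ is a separate argument of several pages. It uses multinomial expansions, Legendre's formula, a case analysis of digit sums and Wilson's theorem [SS, §6].

Two later papers treat special families.

* Fu and Nie [FN] found exact radii of convergence for $z^m-c$ and $x^m+cx^{m+1}$ under conditions on $m$ and $c$, proving the radius conjecture of [SS, §8]. Their Corollary 3.2 gives factorial denominators for $z^m-c$. They use multinomial expansions, factorial divisibilities and an expanded form of Lagrange inversion.
* Ren [R, Theorem 1.1] determined all $a_k$ modulo $p$ for $x^m+mx^{m+1}$ when $m=p^e$, with $p$ odd and $e\ge2$. By Fermat's little theorem, Ren's formula is equivalent to the formula for $a_k$ in Theorem B for these $m$ and $d=p$. That proof quotes Theorem A(b). It treats $k<p$ by logarithms and Lagrange inversion, which is the closest precedent for our §4, and treats larger $k$ by carries, vector partitions and cumulants.

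### What is new

The new ingredient is the use of the linear equation (4) below for $w=G'/G$. Its coefficients are Hurwitz series, so its solution is one too, and this gives Theorem A. Modulo $d$ the same equation reads $w\equiv1$, and this gives Theorem B. Neither proof uses a sum over partitions, a combinatorial lemma or a $p$-adic valuation. No result of the papers above is assumed.

To my knowledge, the converse of Theorem A(b) in §3 is also new, as is Theorem B beyond the cases in [SS] and [R]. The latter covers $p=2$ in the congruence conjecture of [SS, §8], a case that [R] excludes.

The original proof of Theorem C is already short. I include a condensed version for completeness and claim no new idea there.

## 2. Two classical tools

The ring of *Hurwitz series* [H] is
$$H=\{h\in K[[x]]: h^{(k)}(0)\in R\text{ for all }k\ge0\}.$$
It is a ring by Leibniz's rule. It contains $R[[x]]$ and every $x^n/n!$, and it is closed under differentiation and under $x$-adically convergent sums. We need three consequences.

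**(H1)** *If $h\in H$ and $h(0)=1$, then $1/h\in H$.* Indeed, $1/h=\sum_{n\ge0}(1-h)^n$.

**(H2)** *If $h\in H$ and $\psi\in xR[[x]]$, then $h\circ\psi\in H$.* Indeed, $h\circ\psi=\sum_{n\ge0}h^{(n)}(0)\,\frac{x^n}{n!}\,(\psi/x)^n$.

**(H3)** *If $y\in1+xK[[x]]$ and $y'/y\in H$, then $y\in H$.* Indeed, the product rule shows that $Hy$ is closed under differentiation. So every derivative of $y$ lies in $Hy$ and has constant term in $R$.

The second tool is Lagrange inversion, with its standard residue proof (see [G]).

**Lemma 1.** *Let $G\in1+xK[[x]]$ be any series, and let $x\sum_k a_kx^k/k!$ be the compositional inverse of $F=xG$. Then*
$$\frac{a_k}{k!}=[x^k]\bigl(F'G^{-k-2}\bigr).\tag{3}$$
*In particular, if $G\in H$, then every $a_k$ lies in $R$.*

*Proof.* Multiply the identity $x=\sum_j(a_j/j!)F^{j+1}$ by $F'/F^{k+2}$ and compare coefficients of $x^{-1}$. For $j\ne k$, the Laurent series $F^{j-k-1}F'$ is a derivative and contributes $0$. For $j=k$ it is $1/x+G'/G$ and contributes $1$. This gives (3). If $G\in H$, then $F'G^{-k-2}\in H$ by (H1), so $a_k\in R$. ∎

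## 3. Proof of Theorem A

We allow a scalar $s$ in equation (1), so that one argument covers both parts.

**Proposition 2.** *Let $\nu\in1+xR[[x]]$ satisfy $\nu'\in mH$, and let $\psi=sx^m\nu$ with $s\in R$. If $G\in1+xK[[x]]$ satisfies $G^m=\nu\cdot(G\circ\psi)$, then $G'/G$ and $G$ lie in $H$.*

*Proof.* Put $w=G'/G$. Taking logarithmic derivatives and dividing by $m$ gives
$$w=\alpha+\beta\cdot(w\circ\psi),\qquad\text{where}\quad
\alpha=\frac{\nu'}{m\nu},\quad
\beta=\frac{\psi'}m=sx^{m-1}\Bigl(\nu+x\,\frac{\nu'}m\Bigr).\tag{4}$$
Both $\alpha$ and $\beta$ lie in $H$, because $\nu'/m$ does. The linear operator $Lh=\beta\cdot(h\circ\psi)$ preserves $H$ by (H2). It strictly raises the order of vanishing at $0$, because $\beta(0)=\psi(0)=0$. Hence
$$w=\alpha+L\alpha+L^2\alpha+\cdots\in H,$$
and $G\in H$ by (H3). ∎

*Proof of Theorem A(b).* The condition $\nu'\in mH$ says that $k!\,b_k\in mR$ for all $k\ge1$. This is assumed for $k<m$ and is automatic for $k\ge m$. So (1) and Proposition 2 with $s=1$ give $c_k\in R$, and Lemma 1 gives $a_k\in R$. ∎

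*Proof of Theorem A(a).* Put $\tilde\nu(x)=\nu(mx)$ and $\tilde G(x)=G(mx)$. Then $\tilde\nu'=m\nu'(mx)\in mH$, and (1) becomes
$$\tilde G^m=\tilde\nu\cdot\tilde G(m^{m-1}x^m\tilde\nu).$$
Proposition 2 with $s=m^{m-1}$ gives $\tilde G\in H$, that is, $m^kc_k\in R$. The compositional inverse of $x\tilde G=F(mx)/m$ is $f(mx)/m$, so Lemma 1 gives $m^ka_k\in R$. ∎

**The converse of (b).** *If all $a_k$ lie in $R$, or all $c_k$ lie in $R$, then $k!\,b_k\in mR$ for $1\le k<m$.*

In either case $G\in H$; in the first case, apply Lemma 1 with $f$ and $F$ exchanged. Hence $(G^m)'=mG^{m-1}G'\in mH$. By (1), $G^m$ and $\nu$ agree in degrees less than $m$, and the claim follows.

## 4. Proof of Theorem B

Here $\nu=1+mx$, so Proposition 2 applies with $s=1$. We compute in $H$ modulo the ideal $dH$, which is closed under differentiation.

Since $d\mid m$, we have $\alpha=1/(1+mx)\equiv1$. Since $d\mid(m-1)!$, we have
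$$x^{m-1}=(m-1)!\cdot\frac{x^{m-1}}{(m-1)!}\equiv0,$$
and so $\beta\equiv0$. As $w\circ\varphi\in H$, equation (4) reduces to
$$w\equiv1.$$
For every integer $n$ it follows that $(G^n)'=nwG^n\equiv nG^n$. Thus the $j$th derivative of $G^n$ at $0$ is congruent to $n^j$, which means $G^n\equiv e^{nx}$.

Taking $n=1$ gives $c_k\equiv1$. Taking $n=-k-1$ gives
$$F'G^{-k-2}=(1+xw)G^{n}\equiv(1+x)e^{nx}.$$
By (3), $a_k$ is the $k$th derivative of the left side at $0$. Therefore
$$a_k\equiv n^k+kn^{k-1}=-n^{k-1}=(-1)^k(k+1)^{k-1}\pmod d.$$

If $m=p^2$, we may take $d=p$. Then $a_1\equiv-1$, and for $k=p^j$ with $j\ge1$ we get $a_k\equiv(-1)^k\equiv-1\pmod p$. ∎

**Remarks.**

1. For $m=p^2$, the formula gives $a_k\equiv(-1)^{k/p}$ when $k\equiv0$, and $a_k\equiv-1$ when $k\equiv-2$, all modulo $p$. It also shows that $p\mid a_k$ exactly when $k\equiv-1\pmod p$ and $k>1$. This is the first conjecture of [SS, §8] for every prime, including its stated exception at $p=2$, $k=1$.

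2. Theorem A(a) is sharp at the primes dividing $m$. For $\varphi=x^m+x^{m+1}$, the rescaling in §3 has $\tilde\nu=1+mx$ and $s=m^{m-1}$, so $\alpha\equiv1$ and $\beta\equiv0$ modulo $mH$. The argument above then gives $m^kc_k\equiv1\pmod m$ for every $k$.

## 5. Proof of Theorem C

This is the Frobenius argument of [SS, §4], applied to $G$. We have $G_1=1$. Suppose that $G_k\in R[x]$. Modulo $pR[[x]]$, the hypotheses give
$$\nu\cdot(G_k\circ\varphi)\equiv G_k(x^p)\equiv G_k^p.$$
So the right side of (2) lies in $pR$, and $c_k/k!\in R$. By induction $G\in1+xR[[x]]$. Hence $F$ and $1/G$ lie in $R[[x]]$, and (3) gives $f\in R[[x]]$. ∎

## 6. The $p$-adic consequences

For completeness we deduce the convergence statements, as in [SS, §7]. Let $R$ be a subring of the valuation ring $\mathcal O$ of $\mathbb C_p$, and put $\rho_0=p^{-1/(p-1)}$.

**Corollary 3.** *The series $f$ and $F$ are mutually inverse isometries of the disc $|x|<\rho$, where one may take:*

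* *$\rho=|m|\rho_0$ in all cases;*
* *$\rho=\rho_0$ under the hypothesis of Theorem A(b);*
* *$\rho=1$ under the hypotheses of Theorem C, or if $p\nmid m$.*

*If $m$ is a composite multiple of $p$ and $\varphi=x^m+mx^{m+1}$, both series have radius of convergence exactly $\rho_0$.*

*Proof.* Let $u=x\sum u_kx^k$ be $f$ or $F$. In each case $|u_k|\le\rho^{-k}$. This follows from Theorem A and $|k!|\ge\rho_0^k$, from Theorem C, or, when $p\nmid m$, from (2) and (3) over $\mathcal O$. So $u$ converges on the disc, and for distinct $x,y$ in it,
$$\Bigl|\frac{u(x)-u(y)}{x-y}-1\Bigr|=\Bigl|\sum_{k\ge1}u_k(x^k+x^{k-1}y+\cdots+y^k)\Bigr|<1.$$
Thus $u$ preserves distances. Every term of $u(x)$ has absolute value at most $|x|$, so the formal identities $f\circ F=F\circ f=x$ may be evaluated on the disc.

For the last assertion, Theorem A(b) shows that the radius is at least $\rho_0$. Theorem B with $d=p$ gives $|u_k|=|k!|^{-1}=\rho_0^{1-k}$ whenever $k$ is a power of $p$, so the radius is at most $\rho_0$. ∎

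The case of Theorem C is stated in [SS, Corollary 6(c), arXiv version] for arbitrary coefficients in $\mathcal O$, but the hypothesis $r^p\equiv r$ cannot be dropped. For $p=2$ and $\varphi=x^2+2tx^3$, one has $[x^3]f=(5t^2-t)/2$. This is not integral when $t$ is a primitive cube root of unity, whereas a power series mapping the open unit disc into itself has integral coefficients.
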